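\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\LL}{LL}

\begin{document}

\title{Sharp Inequalities for $f$-divergences between\\ Product Measures are Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guntuboyina, Saha and Schiebinger showed that sharp inequalities between $f$-divergences can be found by optimizing over a small finite sample space. Statistical applications call for such inequalities between product measures. We prove that no comparable method exists once there are two observations. For every $n\ge2$, no algorithm decides, given a semialgebraic convex function $f$, whether the Hellinger bound $H^2(P,Q)\le 1/2$ implies $D_f(P^n\|Q^n)\le 1-2^{-n}$. In particular, three sample points suffice for one observation, while no computable number suffices for two. Classical divergences behave in the same way when the factors may differ. Linear inequalities between total variation distances are undecidable for products of two factors, and those for the Jensen--Shannon divergence or the triangular discrimination are undecidable for products of four.
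\end{abstract}

\section{Introduction}

Two probability measures $P$ and $Q$ are known to have squared Hellinger distance at most $1/2$, and two independent observations are taken. How large can some other divergence between $P\otimes P$ and $Q\otimes Q$ be? With one observation, a theorem of Guntuboyina, Saha and Schiebinger~\cite{GSS} reduces the question to measures on three points. One might expect two observations to need a few more points. We show instead that the question for two observations contains Hilbert's tenth problem.

Let $f$ be convex on $(0,\infty)$ with $f(1)=0$, and write $f(0)=\lim_{x\downarrow0}f(x)$ and $f'(\infty)=\lim_{x\to\infty}f(x)/x$. For measures with densities $p$ and $q$, the $f$-divergence is
\[
D_f(P\|Q)=\int_{q>0}f(p/q)\,dQ+f'(\infty)P\{q=0\}.
\]
The function $1-\sqrt x$ gives the squared Hellinger distance $H^2$, and $|x-1|/2$ gives the total variation distance $V$. Writing $P^n$ for the $n$-fold product, we study
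\[
A^{(n)}(f,D):=\sup\{D_f(P^n\|Q^n):H^2(P,Q)\le D\},
\]
where the sample space is arbitrary. This is the best bound on the divergence of a sample that follows from a Hellinger bound for one observation.

Bounds of this kind are the main step in Le Cam's method for minimax lower bounds, a principal motivation of~\cite[Section 6.1]{GSS}. The usual procedure applies the identity $1-H^2(P^n,Q^n)=(1-H^2(P,Q))^n$, followed by an inequality valid for all pairs of measures. The second step forgets that the measures are products, so the result need not be sharp even when that inequality is.

For one observation the theory is well developed. Harremo\"es and Vajda~\cite{HV} determined the joint range of two divergences. In~\cite{GSS} it is proved that $m+2$ points suffice to maximize a divergence under $m$ upper bounds, and also to attain the joint range of $m$ divergences. For products, Cruz, Calmon and Yu~\cite{CCY} showed that only power divergences and combinations of the two Kullback--Leibler divergences have an exact product formula. Total variation between products is known up to universal constants~\cite{AKVZ}. Finite reductions for independent variables go back to Hoeffding~\cite{Hoe}, and Hoeffding and Shrikhande~\cite{HS} obtained one for the distribution function of a sum of two i.i.d.\ variables. Recent work gives convergent bounds for optimization over i.i.d.\ laws, and exact answers in particular cases~\cite{BF,ZB}.

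Our main result, Theorem~\ref{main}, rules out a general exact method: for each $n\ge2$ it is undecidable whether $A^{(n)}(f,1/2)\le1-2^{-n}$. The function $f$ is part of the input there. Theorems~\ref{tv} and~\ref{hilb} fix a classical divergence and vary only the coefficients of a linear inequality. For example, no algorithm decides whether
\begin{equation}\label{tvineq}
\sum_{i,j,k,l}c_{ijkl}\,V(P_i\otimes P_j,\,P_k\otimes P_l)\ge c_0
\end{equation}
holds for all probability measures $P_1,\dots,P_r$.

We follow the general plan of Hatami and Norine~\cite{HN}, who proved that inequalities between graph homomorphism densities are undecidable by penalizing non-integer values in a Diophantine problem. Related results are known for symmetric functions~\cite{DS}, mixed volumes~\cite{Fol} and Shannon entropies~\cite{Ent1,Ent2}. The entropy results concern the marginals of many dependent variables. In Theorem~\ref{main} the observations are i.i.d., and the only unknown is the law of one real random variable, the likelihood ratio.

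Section~\ref{sec:main} states the main theorem, and Section~\ref{sec:proof} proves it. The proof obtains integers as lengths of orbits of an irrational rotation. This encoding has only doubly logarithmic stability, so we construct a quadratic form whose positive values are small enough to compensate. We then force the law of the likelihood ratio to carry the whole construction. Section~\ref{sec:rem} discusses joint ranges and tightness, and Section~\ref{sec:app} treats classical divergences. Section~\ref{sec:num} shows that numerical approximation remains possible.

\section{Main Result}\label{sec:main}

By a \emph{spline} we mean a continuously differentiable function given by finitely many pieces. Each piece is a rational function with rational coefficients and no pole, on a closed interval with rational endpoints. A spline on $[0,\infty)$ is required to be constant on its last, unbounded, piece. Let $\F$ be the class of convex functions
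\[
f(x)=1-\sqrt x-h(x),
\]
where $h$ is a spline on $[0,\infty)$ with $h(1)=0$. Every $f\in\F$ is semialgebraic and has a finite description. It satisfies $f(0)<\infty$ and $f'(\infty)=0$, so $D_f$ is bounded.

Let $\N=\{0,1,\dots\}$. By the theorem of Davis, Putnam, Robinson and Matiyasevich~\cite{Mat}, there are integers $k,d\ge1$ such that no algorithm decides whether an integer polynomial in $k$ variables, of degree at most $d$, has a zero in $\N^k$. We fix $k$ and $d$. The letter $F$ always denotes such a polynomial, and a \emph{zero} of $F$ means a zero in $\N^k$.

\begin{theorem}\label{main}
Fix $n\ge2$. From $F$ one can compute a function $f\in\F$ such that
\[
A^{(n)}(f,1/2)=1-2^{-n}\ \text{ if $F$ has no zero},\qquad
A^{(n)}(f,1/2)>1-2^{-n}\ \text{ otherwise}.
\]
Consequently, no algorithm decides for $f\in\F$ whether
\begin{equation}\label{impl}
H^2(P,Q)\le\tfrac12\quad\Longrightarrow\quad D_f(P^n\|Q^n)\le1-2^{-n}
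\end{equation}
holds for all $P$ and $Q$.
\end{theorem}

Let $A^{(n)}_l(f,D)$ denote the supremum restricted to measures on $\{1,\dots,l\}$. By~\cite[Theorem 2.1]{GSS}, we have $A^{(1)}=A^{(1)}_3$.

\begin{corollary}\label{nobound}
For $n\ge2$, there is no computable function $l:\F\to\N$ such that $A^{(n)}(f,1/2)=A^{(n)}_{l(f)}(f,1/2)$ for all $f\in\F$.
\end{corollary}

\begin{proof}
For given $f$ and $l$, the statement $A^{(n)}_l(f,1/2)\le1-2^{-n}$ is a first-order sentence about the real field. It is decidable by Tarski's theorem~\cite{Tar}. A computable $l(f)$ would therefore decide~\eqref{impl}.
\end{proof}

\section{Proof of the Main Result}\label{sec:proof}

\subsection{Quadratic Forms in Measures}

The letter $C$ and the notation $O(\cdot)$ refer to constants that can be computed from $F$ and the fixed parameters. Likewise, ``small'' means below a computable positive threshold.

Let $\widehat F(a,c)=c^dF(a/c)$, a homogeneous polynomial in $a=(a_1,\dots,a_k)$ and $c$.

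\begin{lemma}\label{round}
If $F$ has no zero, then for all $a\in[0,1]^k$ and $c\in[0,1]$,
\[
c^d\le C\Big(|\widehat F(a,c)|+\max_i\dist(a_i,c\Z)\Big).
\]
\end{lemma}

\begin{proof}
Assume $c>0$, and let $cN_i\in[0,2]$ be a multiple of $c$ nearest to $a_i$. Then $|\widehat F(cN,c)|=c^d|F(N)|\ge c^d$, and $\widehat F$ is Lipschitz on $[0,2]^{k+1}$.
\end{proof}

Fix an integer $B\ge4$ and put $I=[1/B,B]$. A \emph{form} is a function of finite nonnegative measures $\mu_1,\dots,\mu_r$ on $I$ of the type
\begin{equation}\label{form}
\Phi(\mu_1,\dots,\mu_r)=\sum_{i,j=1}^r\iint k_{ij}(xy)\,d\mu_i(x)\,d\mu_j(y),
\end{equation}
where the kernels $k_{ij}$ are splines on $[B^{-2},B^2]$. We may always take $k_{ij}=k_{ji}$. The kernels depend only on $xy$ because likelihood ratios of independent observations multiply.

\begin{proposition}\label{core}
From $F$ and $B$ one can compute a form $\Phi$ with the following properties.
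\begin{enumerate}
\item[(i)] If $F$ has no zero, then $\Phi\ge0$ for all finite nonnegative measures on $I$.
\item[(ii)] If $F$ has a zero, then $\Phi<0$ for some finitely supported measures on $[1/2,2]$.
\end{enumerate}
\end{proposition}

The next three subsections prove this proposition. We write $\mu[s]=\int x^s\,d\mu$ for $s\in\N$ and $|\mu|=\mu[0]$. The image of $\mu$ under $x\mapsto\lambda x$ is $S_\lambda\mu$. We put $\theta=1/(4B^2)$ and $\LL(u)=\log\log(16/u)$ for $0<u\le1$.

\subsection{Polynomial Equations}\label{sec:arith}

We build a list of measures together with a form $\Delta$, which is a sum of nonnegative forms. To \emph{impose} an equation $\sum_ib_i\mu_i[s]=0$, with rational $b_i$ and a single $s$, is to add the square of its left side to $\Delta$. To \emph{tie} $\mu$ to $\nu$ is to add $\iint(xy-1)^2\,d\mu(x)\,d\nu(y)$.

The list begins with a measure $\omega$, which is tied to itself. Each measure $\mu$ introduced below comes with a slack measure $\mu^\flat$, used only to impose $|\mu|+|\mu^\flat|=|\omega|$.

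Forms are homogeneous, so in proving (i) we may scale all the measures by a common factor. Our estimates are made under the assumption that
\begin{equation}\label{standing}
\text{the largest mass in the list is $1$, and $\Delta\le\eta^2$ for a small $\eta>0$.}
\end{equation}
In particular $|\omega|\ge1-\eta$. Write $\mu\approx m\delta_z$ if $|\mu|=m+O(\eta)$ and $\int(x-z)^2\,d\mu=O(\eta^2)$. In that case the Cauchy--Schwarz inequality gives
\begin{equation}\label{eval}
\int g\,d\mu=mg(z)+O(\Lambda\eta)
\end{equation}
whenever the supremum norm and the Lipschitz constant of $g$ on $I$ are at most $\Lambda$.

\begin{lemma}\label{tie}
Let $\mu$ be tied to $\nu$. If $\nu\approx\delta_z$ with $z\in I$, then $\mu\approx|\mu|\delta_{1/z}$. If both measures have mass $1+O(\eta)$, then $\mu\approx\delta_z$ and $\nu\approx\delta_{1/z}$ for some $z\in I$.
\end{lemma}

\begin{proof}
For the first claim, square and integrate $|x-1/z|\le B|xy-1|+B^2|y-z|$. For the second, note that $\iint(x-1/y)^2\,d\mu\,d\nu\le B^2\eta^2$. Let $z$ be the mean of $1/y$ under $\nu/|\nu|$. Jensen's inequality gives $\mu\approx\delta_z$, and the first claim then applies to $\nu$.
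\end{proof}

For $\mu=\nu=\omega$, the lemma gives $z-1/z=O(\eta)$. Hence $\omega\approx\delta_1$.

A \emph{scalar} $b$ consists of three measures $\sigma_b,\nu_b,\nu_b'$. Its value, also denoted by $b$, is $|\sigma_b|\in[0,1]$. We tie $\sigma_b$ to $\omega$, tie $\nu_b$ to $\nu_b'$, and impose
\[
|\nu_b|=|\omega|,\qquad|\nu_b'|=|\omega|,\qquad\nu_b[1]=\omega[1]+\sigma_b[1].
\]
Lemma~\ref{tie} and~\eqref{eval} give
\begin{equation}\label{scalar}
\omega\approx\delta_1,\qquad\sigma_b\approx b\delta_1,\qquad\nu_b\approx\delta_{1+b},\qquad\nu_b'\approx\delta_{1/(1+b)}.
\end{equation}

An affine equation between scalars is imposed on their masses, with $|\omega|$ in place of the constant $1$. The equation $b'=b^2$ is imposed as
\[
\nu_b[2]=\omega[2]+2\sigma_b[2]+\sigma_{b'}[2].
\]
By~\eqref{eval} and~\eqref{scalar}, these equations hold between the values up to $O(\eta)$. Products reduce to squares and affine equations through $2bb'=4((b+b')/2)^2-b^2-b'^2$. By introducing scalars for all intermediate averages, squares and monomials, we can thus impose any finite system of rational polynomial equations, and it holds up to $O(\eta)$. Conversely, given an exact solution with values in $[0,1]$, the point masses in~\eqref{scalar} make all these terms of $\Delta$ vanish.

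We take scalars $a_1,\dots,a_k,z_1,\dots,z_k,c,u,v,w$ and impose
\begin{equation}\label{system}
\widehat F(a,c)=0,\qquad u=cv,\qquad w=v^2.
\end{equation}
We introduce all monomials of degree at most $d$ in $(a,c)$, whether or not they occur in $\widehat F$. Then $F$ enters only through the coefficients of one imposed linear equation.

\subsection{Integers from a Rotation}

We next force each $a_i$ to be near a multiple of $c$. In the coordinate $\log_2x$ modulo $1$, multiplication by $3/2$ and multiplication by $3/4$ are both rotation by $\tau=\log_23$. We ask for a flow of total mass $a_i$ along this rotation, with one source and one sink of strength $c$. The flow must avoid a short arc, which excludes the invariant measure.

For each $i$, introduce measures $\alpha_i,\beta_i,\zeta_i$. Impose $|\alpha_i|+|\beta_i|=|\sigma_{a_i}|$ and $|\zeta_i|=|\sigma_c|$, and tie $\zeta_i$ to $\nu'_{z_i}$. Put
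\[
\gamma_i=\alpha_i+\beta_i-S_{3/2}\alpha_i-S_{3/4}\beta_i+\zeta_i-\sigma_c,
\]
and add to $\Delta$ the three terms
\begin{equation}\label{flow}
\sum_{s\ge0}\theta^{2s}\gamma_i[s]^2,\qquad
\iint(1-xy)_+^2\,d(\alpha_i+\beta_i)\,d\omega,\qquad
\iint(xy-2)_+^2\,d(\alpha_i+\beta_i)\,d\nu_c.
\end{equation}
The first is a form: its kernels are sums of functions $\pm(1-\theta^2\lambda\lambda'y)^{-1}$ with $\lambda,\lambda'\in\{1,3/2,3/4\}$, and these have no pole on $[B^{-2},B^2]$.

\begin{lemma}\label{integer}
Under~\eqref{standing}, if $F$ has no zero then $c\le C/\LL(\eta)$.
\end{lemma}

\begin{proof}
Assume $c>0$. Fix $i$ and omit it from the notation. Lemma~\ref{tie} gives $\zeta\approx c\delta_{1+z}$. The last two terms in~\eqref{flow}, together with~\eqref{scalar} and the Cauchy--Schwarz inequality, give
\begin{equation}\label{support}
\int\dist\big(x,[1,2/(1+c)]\big)\,d(\alpha+\beta)=O(\eta).
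\end{equation}
On this interval $\log_2x\in[0,1-c]$, because $\log_2(1+c)\ge c$.

\emph{Step 1: a hitting time.} On $\R/\Z$, let $\Gamma$ be the open arc $(-2c/3,-c/3)$ and define
\[
\psi(t)=\min\{j\in\N:t+j\tau\in\Gamma\}.
\]
Dirichlet's theorem gives an integer $1\le q\le3/c$ with $\dist(q\tau,\Z)<c/3$. If $m$ is the integer nearest to $q\tau$, then
\[
|q\tau-m|=|\log_2(3^q/2^m)|\ge\frac{|3^q-2^m|}{\max(3^q,2^m)}\ge\frac1{2\cdot3^q}.
\]
Every orbit of rotation by $q\tau$ therefore enters $\Gamma$ within $2\cdot3^q+1$ steps. Thus $\psi\le N_0$ for an integer $N_0\le e^{C/c}$, and $\psi$ is a step function with at most $2(N_0+1)$ discontinuities.

Put $t_1=\log_2(1+z)$. The integer-valued function $y\mapsto\psi(t_1-y)-\psi(-y)$ is constant on some interval $J\subset(-c/3,c/3)$ of length at least $(2c/3)/(4N_0+5)$. Define
\[
\Psi(t)=\frac1{|J|}\int_J\psi(t-y)\,dy.
\]
Then $\Psi(t_1)-\Psi(0)\in\Z$. For $t\in[0,1-c]$ and $y\in J$, the point $t-y$ is outside $\Gamma$. Hence $\Psi(t)-\Psi(t+\tau)=1$ on $[0,1-c]$. Also $0\le\Psi\le N_0$, and $\Psi$ has Lipschitz constant at most $N_0/|J|$.

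Let $g(x)=\Psi(\log_2x)$ on $[1/(2B),2B]$, extended by a constant to $[0,1/(2B)]$. Its supremum norm and Lipschitz constant are at most $\Lambda=e^{C/c}$. By~\eqref{eval} and~\eqref{support},
\begin{equation}\label{test}
\int g\,d\gamma=a+c\big(\Psi(t_1)-\Psi(0)\big)+O(\Lambda\eta).
\end{equation}

\emph{Step 2: polynomial approximation.} The signed measure $\gamma$ lives on $[0,2B]$ and has total variation at most $6$. By~\eqref{flow}, $|\gamma[s]|\le\eta\theta^{-s}$. The Bernstein polynomial of $g$ of degree $N$ is within $O(\Lambda/\sqrt N)$ of $g$. Its coefficients in the variable $x/(2B)$ have absolute sum at most $3^N\Lambda$. Therefore
\[
\Big|\int g\,d\gamma\Big|\le C\Lambda\big(N^{-1/2}+\eta(3/\theta)^N\big).
\]
Take $N=\lfloor\log(1/\eta)/(2\log(3/\theta))\rfloor$. With~\eqref{test}, this gives
\[
\dist(a,c\Z)\le e^{C/c}\big(\log(1/\eta)\big)^{-1/2}.
\]
This bound holds for every $a_i$, and $\widehat F(a_1,\dots,a_k,c)=O(\eta)$. Since $c^{-d}\le e^{d/c}$, Lemma~\ref{round} yields $\log(1/\eta)\le e^{C/c}$. Taking logarithms proves the lemma.
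\end{proof}

\subsection{A Form with Very Small Positive Values}

Lemma~\ref{integer} does not bound any power of $c$ by a multiple of $\Delta$. We need a form that can be positive whenever $c>0$, but whose positive values are doubly exponentially small in $1/c$. Introduce two last measures $\xi_+,\xi_-$, and put
\[
g_s=\nu_u[s]+\nu_u'[s]-2\omega[s],\qquad m_s=\theta^s(\xi_+[s]-\xi_-[s]),\qquad
T=\sum_{s\ge0}\big(2g_sm_s-(s+1)^5m_s^2\big).
\]
The kernels of $T$ are multiples of $\sum_s(\theta y)^s$ and $\sum_s(s+1)^5(\theta^2y)^s$. These are rational functions without poles on $[B^{-2},B^2]$, so $T$ is a form.

\begin{lemma}\label{small}
\begin{enumerate}
\item[(a)] Under~\eqref{standing}, $T\le C(u^4\LL(u)+\eta^2)$, where $u^4\LL(u)$ is read as $0$ at $u=0$.
\item[(b)] For every $M>0$ there is a finitely supported signed measure $\xi=\xi^+-\xi^-$ on $[1,2]$ with the following property. If $\omega=\delta_1$, $\nu_u=\delta_{1+u}$, $\nu_u'=\delta_{1/(1+u)}$ and $\xi_\pm=u^2\xi^\pm$, then $\lim_{u\downarrow0}T/u^4>M$.
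\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $|m_s|\le(4B)^{-s}$ and $|g_s|\le2B^s$. Also
\begin{equation}\label{second}
0\le(1+u)^s+(1+u)^{-s}-2\le s^2u^2(1+u)^s.
\end{equation}
For $x,z\in I$, Taylor's theorem gives $x^s=z^s+sz^{s-1}(x-z)+O(s^2B^s(x-z)^2)$, uniformly in $s$. Integrate this against $\nu_u,\nu_u',\omega$, with $z$ the corresponding centre in~\eqref{scalar}. We obtain $g_s=g_s'+g_s''$, where
\[
|g_s'|\le C(1+u)^s\big(s^2u^2+(s+1)\eta\big),\qquad|g_s''|\le Cs^2B^s\eta^2.
\]
Thus $\sum_s|g_s''m_s|=O(\eta^2)$. Completing the square gives
\[
2g_s'm_s-(s+1)^5m_s^2\le\frac{g_s'^2}{(s+1)^5}\le C(1+u)^{2s}\Big(\frac{u^4}{s+1}+\frac{\eta^2}{(s+1)^3}\Big).
\]
If $u=0$, sum this over all $s$. Otherwise sum it over $s\le s_0=\lceil2\log_2(1/u)\rceil$. In this range $(1+u)^{2s}$ is bounded, and $\sum_{s\le s_0}1/(s+1)=O(\LL(u))$. The remaining terms of $T$ total at most $\sum_{s>s_0}2|g_sm_s|=O(4^{-s_0})=O(u^4)$.

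(b) Put $b_s=\theta^s\xi[s]$. By~\eqref{second} and dominated convergence,
\[
\lim_{u\downarrow0}T/u^4=\sum_s\big(2s^2b_s-(s+1)^5b_s^2\big).
\]
Suppose this is at most $M$ for every $\xi$. Optimizing over multiples of $\xi$ gives $(\sum s^2b_s)^2\le M\sum(s+1)^5b_s^2$. By the Riesz representation theorem there is then a sequence $(e_s)\in\ell^2$ such that
\[
\sum_ss^2b_s=\sum_se_s(s+1)^{5/2}b_s\qquad\text{for every }\xi.
\]
Taking $\xi=\delta_x$, we find that two power series convergent in the unit disc agree on $[\theta,2\theta]$. Hence $e_s=s^2(s+1)^{-5/2}$. This sequence is not in $\ell^2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{core}]
We take $\Phi=K\Delta+|\sigma_w|^2-T$ for a sufficiently large integer $K$.

Suppose that $F$ has no zero. We claim that $T\le w^2+O(\eta^2)$ under~\eqref{standing}. If $u\le\eta^{2/3}$, then $u^4\LL(u)=O(u^3)=O(\eta^2)$, and the claim follows from Lemma~\ref{small}(a). If $u>\eta^{2/3}$, then $u=cv+O(\eta)$ gives $u\le2cv$, and $\LL(u)\le\LL(\eta)$. Lemmas~\ref{integer} and~\ref{small}(a) give, for small $\eta$,
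\[
T\le\frac{Cv^4}{\LL(\eta)^3}+C\eta^2\le\frac{v^4}2+C\eta^2\le w^2+O(\eta^2).
\]
This proves the claim. Letting $\eta^2$ decrease to $\Delta$, we get $T\le w^2+C\Delta$ whenever the largest mass is $1$ and $\Delta$ is small. When $\Delta$ is not small, we use $T\le\sum_s2|g_sm_s|\le6$. Thus a computable $K$ gives (i). The constants involved depend on $F$ only through the size of its coefficients, so $K$ can be computed without knowing whether $F$ has a zero.

Suppose now that $F(N_1,\dots,N_k)=0$. Let $x_j=2^{j\tau-\lfloor j\tau\rfloor}\in[1,2)$, so that $x_0=1$ and $x_{j+1}/x_j\in\{3/2,3/4\}$. Choose $c\in(0,1]$ such that $cN_i\le1$ and $(1+c)x_j\le2$ for all $i$ and all $j\le N_i$. Set
\[
a_i=cN_i,\qquad z_i=x_{N_i}-1,\qquad\zeta_i=c\delta_{x_{N_i}},\qquad\alpha_i+\beta_i=c\sum_{j<N_i}\delta_{x_j},
\]
where $\alpha_i$ receives the atoms with $x_{j+1}/x_j=3/2$. Use the point masses in~\eqref{scalar} for all scalars, with $u=cv$ and $w=v^2$. Then each $\gamma_i$ telescopes to zero.

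Take $\xi_\pm$ from Lemma~\ref{small}(b) with $M=c^{-4}$. For $v>0$ sufficiently close to zero, all masses are at most $1$. Suitable multiples of $\delta_1$ as slack measures then give $\Delta=0$, while $T>c^{-4}u^4=w^2$. This proves (ii).
\end{proof}

\subsection{Passage to Likelihood Ratios}

Given $P$ and $Q$, let $L$ be the random variable $p/q$ under $Q$, and let $\pi$ be its law. Then $\E L\le1$. Every law $\pi$ on $[0,\infty)$ with mean at most $1$ arises in this way: take $Q=\pi$ and $dP=x\,d\pi$, with the remaining mass of $P$ at an extra point. Let $L_1,\dots,L_n$ be independent copies of $L$, and put $Y=L_1\cdots L_n$ and $\rho=\E\sqrt L$. For $f=1-\sqrt x-h\in\F$,
\begin{equation}\label{lr}
H^2(P,Q)=1-\rho,\qquad D_f(P^n\|Q^n)=1-\rho^n-\E h(Y).
\end{equation}
We shall store the measures $\mu_i$ in $\pi$ at widely separated scales. The function $h$ sees only $Y$, so it must also penalize laws $\pi$ that have mass at the wrong scales.

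Define integers, depending only on $n$, by
\[
R_0=n2^{n+2},\qquad R_1=2R_0^{n-1},\qquad R=4^nR_1^{n-1},\qquad B=R^n,
\]
and put $U=[1/R,R]$. Let $\Phi$ be the form in Proposition~\ref{core} for this $B$, written as in~\eqref{form}. For a rational $\lambda\in(0,1)$, put
\[
\lambda_i=\lambda\,(2B^4)^{-(n+1)^i}\qquad(0\le i\le r).
\]
Let $J$ range over multisets of at most $n$ elements of $\{0,\dots,r\}$, and write $\lambda_J=\prod_{i\in J}\lambda_i$, with $\lambda_\emptyset=1$. By uniqueness of expansions in base $n+1$, the intervals $Z_J=\lambda_J[B^{-2},B^2]$ are disjoint for distinct multisets of the same size. Choose $\lambda$ so small that all the $Z_J$ are disjoint and
\begin{equation}\label{lambda}
2^n\sqrt\lambda\le2^{-n-3},\qquad4^n\lambda<R^{-n},\qquad R^n\lambda^{n+1}<4^{-n}\lambda_r^n.
\end{equation}
Put
\[
\Sigma=[1/2,2]\cup\bigcup_{J\ne\emptyset}\lambda_J[4^{-n},4^n],\qquad G=U\cup\bigcup_{i=0}^r\lambda_iU,\qquad\varepsilon=\Pr\{Y\notin\Sigma\}.
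\]

\begin{lemma}\label{scales}
If $1/2\le\rho\le3/5$, then $\Pr\{L\notin G\}\le C\varepsilon$.
\end{lemma}

\begin{proof}
We may assume that $\varepsilon$ is small. Since $\E Y\le1$, the Cauchy--Schwarz inequality gives
\[
2^{-n}\le\E\sqrt Y\le\sqrt2\,\Pr\{1/2\le Y\le2\}+2^n\sqrt\lambda+\sqrt\varepsilon.
\]
Hence $\Pr\{1/2\le Y\le2\}\ge2^{-n-1}$. Markov's inequality gives $\Pr\{\max_jL_j>R_0\}\le2^{-n-2}$. It follows that $\Pr\{1/R_1\le L\le R_1\}\ge2^{-n-2}$. If $L_2,\dots,L_n$ lie in $[1/R_1,R_1]$ and $Y\in\Sigma$, then $L_1\in\lambda_JU$ for some $J$. By independence,
\begin{equation}\label{zones}
\Pr\Big\{L\notin\bigcup_J\lambda_JU\Big\}=O(\varepsilon).
\end{equation}

In the other direction, $\Pr\{1/2\le Y\le2\}\le\sqrt2\rho^n<0.51$, so $\Pr\{Y\le4^n\lambda\}\ge0.4$. On this last event some $L_j$ is outside $U$, by~\eqref{lambda}. Thus $\Pr\{L\notin U\}\ge0.4/n$, and~\eqref{zones} gives $\Pr\{L\le R\lambda\}\ge1/(4n)$.

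Finally, if $L_1\in\lambda_JU$ with $|J|\ge2$ and $L_2,\dots,L_n\le R\lambda$, then $Y\le R^n\lambda^{n+1}<\min\Sigma$. Therefore $\Pr\{L\in\bigcup_{|J|\ge2}\lambda_JU\}\le(4n)^{n-1}\varepsilon$. Together with~\eqref{zones}, this proves the lemma.
\end{proof}

\subsection{Completion of the Proof}

Define $h_0(y)=k_{ij}(y/\lambda_J)$ on $Z_J$ when $J=\{i,j\}$ with $i,j\ge1$, and $h_0=0$ on every other $Z_J$. Extend $h_0$ to a compactly supported spline on $[0,\infty)$ by cubic interpolation of values and derivatives. Let $\chi$ be a spline with values in $[0,1]$ that equals $1$ outside $\Sigma$ and vanishes on $\{1\}\cup\bigcup_{J\ne\emptyset}\lambda_J[2^{-n},2^n]$. For large integers $K_1$ and $K_2$, chosen in this order, put
\[
h=(h_0+K_1\chi)/K_2,\qquad f(x)=1-\sqrt x-h(x).
\]
Then $h(1)=0$. The piecewise second derivative of $h_0+K_1\chi$ is bounded and vanishes outside a bounded interval. Hence $f$ is convex for large $K_2$, and $f\in\F$. We also require $\|h_0\|_\infty/K_2\le(3/5)^n-2^{-n}$.

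Given $\pi$, let $\mu_i$ be its restriction to $\lambda_iU$, rescaled to $U$. If all $L_j\in G$, then $Y\in Z_J$, where $J$ lists the scales $\lambda_i$ that occur among the $L_j$. So $h_0(Y)$ vanishes unless $n-2$ of the $L_j$ lie in $U$ and the other two lie in $\bigcup_{i\ge1}\lambda_iU$. Consequently
\begin{equation}\label{decode}
\E\big[h_0(Y)\mathbf 1\{L_1,\dots,L_n\in G\}\big]=\binom n2\int_{U^{n-2}}\Phi(S_{\sqrt z}\mu_1,\dots,S_{\sqrt z}\mu_r)\,d\pi^{n-2},
\end{equation}
where $z$ is the product of the $n-2$ coordinates. For $n=2$ the right side is just $\Phi(\mu_1,\dots,\mu_r)$. The dilated measures live on $[R^{-n/2},R^{n/2}]\subset I$.

Suppose that $F$ has no zero and that $\rho\ge1/2$. If $\rho\le3/5$, then Proposition~\ref{core}(i), identity~\eqref{decode} and Lemma~\ref{scales} give $\E h_0(Y)\ge-C\varepsilon$. Since $\E\chi(Y)\ge\varepsilon$, a computable $K_1$ ensures that $\E h(Y)\ge0$. If $\rho>3/5$, then $\E h(Y)\ge2^{-n}-(3/5)^n$. In both cases~\eqref{lr} gives $D_f(P^n\|Q^n)\le1-2^{-n}$.

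For the lower bounds, take finitely supported measures $\mu_1,\dots,\mu_r$ on $[1/2,2]$, and put
\[
\pi=m\delta_1+m'\delta_{\lambda_0}+t\sum_{i=1}^rS_{\lambda_i}\mu_i.
\]
Since $\sqrt{\lambda_0}<1/2$, for $t\ge0$ sufficiently close to zero there are $m,m'>0$ that make $\pi$ a probability measure with $\rho=1/2$. It is supported on $[0,1]$, so it is the law of a likelihood ratio. Here $\chi(Y)=0$, and~\eqref{lr} and~\eqref{decode} give
\[
D_f(P^n\|Q^n)=1-2^{-n}-\binom n2\frac{m^{n-2}t^2}{K_2}\,\Phi(\mu_1,\dots,\mu_r).
\]
With $t=0$, the value $1-2^{-n}$ is always attained. If $F$ has a zero, Proposition~\ref{core}(ii) with $t>0$ gives a larger value. This proves Theorem~\ref{main}.\qed

\section{Remarks and Extensions}\label{sec:rem}

\subsection{Joint Ranges}

The finite description of joint ranges in~\cite{HV} and~\cite[Theorem 4.1]{GSS} fails for i.i.d.\ samples, even for a fixed list of divergences.

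\begin{corollary}
For every $n\ge2$ there are $f_0,\dots,f_m\in\F$ such that no single finite sample space attains the whole joint range $\{(D_{f_j}(P^n\|Q^n))_{j=0}^m:P,Q\}$.
\end{corollary}

\begin{proof}
The polynomial $F$ enters $\Phi$ only through $K$ and the coefficients of one linear equation. The objects $r,\lambda,\chi$ do not depend on $F$, and cubic interpolation is linear. The functions $f$ constructed above therefore span a finite-dimensional space. Choose a basis $f_1,\dots,f_m$ from among them, and let $f_0=1-\sqrt x$. The constraint in~\eqref{impl} is equivalent to $D_{f_0}(P^n\|Q^n)\le1-2^{-n}$. If $l$ points attained the joint range, then $A^{(n)}(f,1/2)=A_l^{(n)}(f,1/2)$ for every constructed $f$. Tarski's theorem would then decide whether $F$ has a zero.
\end{proof}

\subsection{Certificates}

The polynomials without a zero are not recursively enumerable. Hence no sound system of finite, mechanically checkable certificates establishes every true instance of~\eqref{impl}. This includes any system built from data processing, convex duality and sums of squares. In the instances constructed above, the bound $1-2^{-n}$ is attained by an explicit pair on three points. The undecidable question is whether that pair is optimal.

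\subsection{Tightness}

Two observations are needed in Theorem~\ref{main}. For $n=1$, the identity $A^{(1)}=A^{(1)}_3$ and Tarski's theorem decide~\eqref{impl}.

It also matters that the observations have the same law. Suppose that the pairs $(P_j,Q_j)$ vary separately, each under its own Hellinger constraint. With all other pairs fixed, $D_f(\otimes_jP_j\|\otimes_jQ_j)$ is a constant plus an $\tilde f$-divergence of the remaining pair. Indeed, one takes $\tilde f(x)=\E f(xY')-\E f(Y')$, where $Y'$ is the product of the other likelihood ratios. Applying~\cite[Theorem 2.1]{GSS} to each pair in turn reduces this problem to three points per factor, as in~\cite{Hoe}.

\section{Applications and Special Cases}\label{sec:app}

We now apply Lemma~\ref{round} to fixed classical divergences. The factors are drawn from a common list of measures, and may be repeated or interchanged. We do not know whether inequalities between the numbers $V(P^n,Q^n)$ of a single pair are decidable.

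\subsection{Total Variation}

\begin{theorem}\label{tv}
There is an integer $r$ such that no algorithm decides, given integers $c_0$ and $c_{ijkl}$, whether~\eqref{tvineq} holds for all probability measures $P_1,\dots,P_r$ on a common measurable space.
\end{theorem}

Two factors are necessary. Merging all points at which the densities have the same ordering preserves every $V(P_i,P_j)$, so the problem with one factor is a finite linear program.

We first work with sub-probability densities $p_1,\dots,p_r$. Write $|p|=\int p$ and
\[
M(p,q;p',q')=\iint\min\big(p(x)q(y),\,p'(x)q'(y)\big).
\]
An \emph{expression} is a rational linear combination of $1$, the $|p_i|$ and the $M(p_i,p_j;p_k,p_l)$. Examples are $|p_i||p_j|$ and $\|p_i\otimes p_j-p_k\otimes p_l\|_1$.

\begin{lemma}\label{normalize}
From an expression $\Phi$ in $r$ densities one can compute an inequality~\eqref{tvineq} in $4r$ probability measures that is valid if and only if $\Phi\ge0$ for all sub-probability densities.
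\end{lemma}

\begin{proof}
For each index $\alpha=(i,e)$ with $e\in\{0,1\}$, take probability densities $P_\alpha$ and $W_\alpha$. Put $\bar\alpha=(i,1-e)$ and $p_i=\min(P_{i0},P_{i1})$. Define
\[
\mathcal E=\sum_\alpha\big[V(W_\alpha,P_\alpha)+V(P_\alpha,P_{\bar\alpha})-V(W_\alpha,P_{\bar\alpha})\big]+\sum_{\alpha\ne\beta}\big[1-V(W_\alpha,P_\beta)\big].
\]
The first bracket is at least $\int(P_\alpha-P_{\bar\alpha}-W_\alpha)_+$, and the second equals $\int\min(W_\alpha,P_\beta)$. Let $Z_\alpha=\{W_\alpha\ge P_\beta\text{ for all }\beta\ne\alpha\}$ and $Z=\bigcup_\alpha Z_\alpha$. Then
\[
\int_{Z_\alpha}\sum_{\beta\ne\alpha}P_\beta\le\mathcal E,\qquad\int_{Z_\alpha^c}W_\alpha\le\mathcal E,\qquad\int_{Z_\alpha^c}(P_\alpha-p_i)\le2\mathcal E.
\]
In particular $\int_Z\min(P_\beta,P_{\beta'})=O(\mathcal E)$ whenever $\beta\ne\beta'$. It follows that
\begin{equation}\label{replace}
1-V(P_{i0}\otimes P_{j0},\,P_{k1}\otimes P_{l1})=M(p_i,p_j;p_k,p_l)+O(\mathcal E).
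\end{equation}
Indeed, both the left side and $M$ are integrals of minima. In each, the region where $x\in Z$ or $y\in Z$ contributes $O(\mathcal E)$. On the remaining region, replacing each $P_\alpha$ by its $p_i$ costs $O(\mathcal E)$.

Form $\widetilde\Phi$ from $\Phi$ by replacing each $M$ with the left side of~\eqref{replace}, and each $|p_i|$ with the equal quantity $1-V(P_{i0},P_{i1})$. If $\Phi\ge0$ always, then $\widetilde\Phi+K\mathcal E\ge0$ for a computable $K$. After clearing denominators this has the form~\eqref{tvineq}, since $V(P,Q)=V(P\otimes P,Q\otimes P)$.

Conversely, given the $p_i$, adjoin a new point for each $\alpha$. Put $W_\alpha=\delta_\alpha$ and $P_\alpha=p_i+(1-|p_i|)\delta_\alpha$. Then $\mathcal E=0$ and $\widetilde\Phi=\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tv}]
We build a sum $\Delta$ of nonnegative expressions. In the estimates we may assume $\Delta\le1$.

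A scalar $b$ is now the mass of a density $p_b$. An affine equation is imposed by adding its square to $\Delta$. Take densities $o$ and $o'$, and impose $|o|=1$ and $|o'|=1/2$. The equation $bb'=b''$ is imposed by adding $\|p_b\otimes p_{b'}-p_{b''}\otimes o\|_1$. As in Section~\ref{sec:arith}, we impose
\[
\widehat F(a,c)=0,\qquad w=c^{2d}.
\]
These equations then hold up to $O(\Delta^{1/2})$. For an exact solution, multiples of one point mass make all these terms vanish.

For densities $p,q$ and $t>0$, define $G_{p,q}(t)=\int q\,\mathbf 1\{p>tq\}$. By Fubini's theorem, with norms and inner products on $(0,\infty)$,
\[
\langle G_{p,q},G_{p',q'}\rangle=M(p,q';q,p'),\qquad\|G_{p,q}\|_1\le|p|,\qquad\|G_{p,q}-G_{p',q}\|_1\le\|p-p'\|_1.
\]
Also $0\le G_{p,q}\le|q|$ and $G_{q,q}=|q|\mathbf 1_{(0,1)}$. For each $i$, take four new densities $p,p',q,g$. Write $G=G_{p,q}$ and $G^*=G_{g,p_c}$. Impose $|q|=a_i$, and add to $\Delta$ the four nonnegative expressions
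\begin{gather*}
\|p\otimes o'-p'\otimes o\|_1,\qquad\|g\otimes p_c-p_c\otimes g\|_1,\\
\|G-G_{p',q}-G^*+G_{p_c,p_c}\|_2^2,\qquad\langle G_{q,q},\,G_{q,q}-G\rangle.
\end{gather*}

Integrating out the second coordinate in the first expression gives $\|p/2-p'\|_1=O(\Delta^{1/2})$. Hence $G_{p',q}$ is within $O(\Delta^{1/4})$ of $t\mapsto G(2t)$ in $L^2$. The second expression equals $2(c|g|-\|G^*\|_2^2)$, which is at least
\[
\int G^*(c-G^*)\ge\int\dist(G^*,c\Z)^2.
\]
The third expression now shows that $e(t)=\dist(G(t)-G(2t),c\Z)$ has $\|e\|_2=O(\Delta^{1/4})$.

Put $\phi(t)=\dist(G(t),c\Z)$. This function lies in $L^2$ and satisfies $\phi(t)\le\phi(2t)+e(t)$. Therefore $(1-2^{-1/2})\|\phi\|_2\le\|e\|_2$. The fourth expression is at least $\int_0^1(|q|-G)^2$. Taking $L^2$ norms on $(0,1)$, we conclude that $\dist(a_i,c\Z)=O(\Delta^{1/4})$.

If $F$ has no zero, Lemma~\ref{round} gives $c^d=O(\Delta^{1/4})$, and so $w=O(\Delta^{1/2})$. Thus $\Phi=K\Delta-w^2$ is nonnegative for a computable $K\ge1$.

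If $F(N_1,\dots,N_k)=0$, choose $c>0$ with $c2^{N_i+1}\le1$ for all $i$, and put $a_i=cN_i$. For each $i$, take $q(j)=c$ and $p(j)=c2^j$ on the points $j=1,\dots,N_i$, together with $p'=p/2$ and $g=2^{N_i}p_c$. Then
\[
G-G_{p',q}=c\mathbf 1_{[1,2^{N_i})}=G^*-G_{p_c,p_c},
\]
and $G=|q|$ on $(0,1)$. Hence $\Delta=0$ and $\Phi=-c^{4d}<0$. The number of densities depends only on $k$ and $d$, so Lemma~\ref{normalize} finishes the proof.
\end{proof}

\subsection{Jensen--Shannon Divergence and Triangular Discrimination}

The \emph{transform} of a pair $(P,Q)$ is $\varphi_{P,Q}(t)=\int_{pq>0}\sqrt{pq}\,(p/q)^{\mathrm it}$, for $t\in\R$. Consider a divergence of the form
\begin{equation}\label{spectral}
D_f(P\|Q)=1-\int_\R\varphi_{P,Q}(t)\,W(t)\,dt,
\end{equation}
where $W$ is a positive, continuous and even probability density. Such representations come from the theory of Hilbertian metrics~\cite{Fug}. The total variation distance, the triangular discrimination and the Jensen--Shannon divergence, each scaled to have maximum $1$, have this form. Their densities are, respectively~\cite{VZ},
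\[
\frac2{\pi(1+4t^2)},\qquad\frac1{\cosh\pi t},\qquad\frac1{(\log2)(1+4t^2)\cosh\pi t}.
\]

\begin{theorem}\label{hilb}
Let $D_f$ satisfy~\eqref{spectral}. There is an integer $r$ such that no algorithm decides whether a given affine inequality, with integer coefficients, between the numbers
\[
D_f(P_{i_1}\otimes\dots\otimes P_{i_4}\,\|\,P_{j_1}\otimes\dots\otimes P_{j_4})
\]
holds for all probability measures $P_1,\dots,P_r$ on a common measurable space.
\end{theorem}

\begin{proof}
A transform is the Fourier transform of a nonnegative measure of mass at most $1$. It is $2$-Lipschitz, since $\sqrt{pq}\,|\log(p/q)|\le|p-q|$. Every finite sum $\sum_{j\ge0}b_je^{\mathrm ijt}$ with $b_j\ge0$ and $\sum b_je^{j/2}\le1$ is a transform. Taking products of pairs multiplies their transforms, and interchanging $P$ and $Q$ conjugates the transform.

Let $\|\cdot\|$ be the norm of $L^2(W)$. If $\Pi$ is a rational polynomial of degree at most two in transforms and their conjugates, then $\|\Pi\|^2$ is a rational affine combination of the divergences in the theorem. We build a sum $\Delta$ of such terms.

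To handle higher degrees, introduce a new unknown transform for each monomial needed. Add a term $\|\varphi''-\varphi\varphi'\|^2$ to $\Delta$ for each multiplication used to build these monomials. Each polynomial $\Pi$ then has an affine substitute $\widetilde\Pi$ with $\|\Pi-\widetilde\Pi\|=O(\Delta^{1/2})$. We impose $\Pi=0$ by adding $\|\widetilde\Pi\|^2$.

Take unknown transforms $c,c',z$, and $a_i,y_i,g_i,g_i'$ for $1\le i\le k$. Impose
\begin{gather*}
c+c'=1,\qquad4|z|^2=1,\qquad|y_i|^2=|c|^2,\qquad\widehat F(a,c)=0,\\
(1-2z)g_i=c-y_i,\qquad a_i-g_i=(1-2z)g_i'.
\end{gather*}
The last equation recovers an integer by a polynomial congruence, a device used by Denef~\cite{Den}. Fix a rational $\kappa$ with $0<\kappa<\|1-e^{\mathrm it}\|^2$. Put $X=c^{12d}(1-2z)$ and $X'=c^{12d}$. We claim that, for a computable $K$, the inequality
\begin{equation}\label{final}
\|\widetilde X\|^2\le\kappa\|\widetilde{X'}\|^2+K\Delta
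\end{equation}
is valid exactly when $F$ has no zero. The number of unknowns depends only on $k$ and $d$, so this will prove the theorem.

Suppose that $F(N_1,\dots,N_k)=0$. Let $c$ be a positive constant sufficiently close to zero, and put $c'=1-c$, $z=e^{\mathrm it}/2$ and
\[
a_i=cN_i,\qquad y_i=ce^{\mathrm iN_it},\qquad g_i=c\sum_{0\le j<N_i}e^{\mathrm ijt},\qquad g_i'=c\sum_{0\le l<j<N_i}e^{\mathrm ilt}.
\]
Give each monomial unknown its intended value. Then $\Delta=0$, and~\eqref{final} fails.

Suppose that $F$ has no zero. Fix $\delta_0\in(0,1)$ such that $\|1-e^{\mathrm i\delta t}\|^2\le\kappa/100$ for $|\delta|\le\delta_0$. Fix $t_0\ge2\pi/\delta_0$ such that $\int_{|t|>t_0}W\le\kappa/1000$. These choices do not depend on $F$. Since $\|\widetilde X\|$ is bounded, it suffices to treat $\Delta\le\varepsilon^6$ for small $\varepsilon>0$. Polynomials in transforms are bounded and Lipschitz, and $W$ is bounded below on compact sets. Each imposed equation therefore holds up to $O(\varepsilon^2)$ on $[-t_0,t_0]$. All pointwise estimates below are on this interval.

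Put $c_0=c(0)$. We have $|c(t)|\le c_0$ and
\[
\operatorname{Re}c(t)\ge1-c'(0)-O(\varepsilon^2)=c_0-O(\varepsilon^2).
\]
Thus $c(t)=c_0+O(\varepsilon)$, and each $\varphi\in\{z,y_1,\dots,y_k\}$ satisfies $\varphi(0)^2-|\varphi(t)|^2=O(\varepsilon^2)$. Write $\varphi(t)=\int e^{\mathrm itx}\,d\mu$ and average over $t\in[0,1]$. This gives $\iint\min(1,|x-x'|)^2\,d\mu\,d\mu=O(\varepsilon^2)$. By the Cauchy--Schwarz inequality, $\int\min(1,|x-x'|)\,d\mu(x)=O(\varepsilon)$ for some $x'$. Hence there are real numbers $\delta$ and $x_i$ with
\[
2z(t)=e^{\mathrm i\delta t}+O(\varepsilon),\qquad y_i(t)=c_0e^{\mathrm ix_it}+O(\varepsilon).
\]
We distinguish three cases.

\emph{Case 1: $c_0\le\varepsilon^{1/4}$.} Then $\|X\|^2\le9c_0^{24d}=O(\varepsilon^6)$.

\emph{Case 2: $c_0>\varepsilon^{1/4}$ and $|\delta|\le\delta_0$.} For small $\varepsilon$ we have $\|1-2z\|^2\le\kappa/16$ and $\|X'\|^2\ge c_0^{24d}/2$. Hence $\|X\|^2\le(\kappa/8)\|X'\|^2$.

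\emph{Case 3: $c_0>\varepsilon^{1/4}$ and $|\delta|>\delta_0$.} The Lipschitz bound for $z$ between $0$ and $\pi/|\delta|$ gives $\delta=O(1)$. Evaluate $(1-2z)g_i=c-y_i$ at $t=2\pi/\delta$. This gives an integer $m$ with $c_0|x_i/\delta-m|=O(\varepsilon)$, so $y_i(t)=c_0e^{\mathrm im\delta t}+O(\varepsilon)$. If $m\ne0$, the Lipschitz bound for $y_i$ between $0$ and $\pi/|m\delta|$ gives $c_0|m|=O(1)$. Now expand the same equation at $t=\sqrt\varepsilon$ and divide by $\delta t$. We obtain
\[
g_i(0)=c_0m+O\big(t+c_0m^2t+\varepsilon/t\big)=c_0m+O(\varepsilon^{1/4}).
\]
The last imposed equation gives $a_i(0)=g_i(0)+O(\varepsilon)$. Lemma~\ref{round}, applied to the values at $t=0$, yields $c_0^d=O(\varepsilon^{1/4})$. Again $\|X\|^2=O(\varepsilon^6)$.

In all cases $\|X\|^2\le(\kappa/8)\|X'\|^2+O(\varepsilon^6)$. Let $\varepsilon^6$ decrease to $\Delta$. Passing to $\widetilde X$ and $\widetilde{X'}$ costs a factor of at most $4$ and an additive $O(\Delta)$, which proves~\eqref{final}.
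\end{proof}

\section{Numerical Computation}\label{sec:num}

Theorem~\ref{main} concerns exact validity. The quantity $A^{(n)}(f,D)$ can still be approximated, by the standard device of merging points with similar likelihood ratios (see, for example,~\cite{FLL}). Let $\nu_f$ be the second derivative of $f$, viewed as a measure on $(0,\infty)$. We use the representation~\cite{LV},~\cite[Lemma 3.1]{GSS}
\[
D_f(P\|Q)=\int_0^\infty\Big(\min(1,s)-\int\min(p,sq)\Big)\,d\nu_f(s).
\]

\begin{proposition}
If $D_f$ is bounded, then
\[
0\le A^{(n)}(f,D)-A_l^{(n)}(f,D)\le\int_0^\infty\min\Big(1,\,s,\,\frac{2n(1+s)}l\Big)\,d\nu_f(s),
\]
and the right side tends to zero as $l\to\infty$.
\end{proposition}

\begin{proof}
Divide $[0,1]$ into $l$ equal intervals, and merge sample points according to the interval containing $p/(p+q)$. This does not increase $H^2$. For $\alpha,\beta\ge0$, the integral $\int\min(\alpha p,\beta q)$ changes only on a cell where $\alpha p-\beta q$ changes sign. There $|\alpha p-\beta q|\le(\alpha+\beta)(p+q)/l$, so the integral increases by at most $2(\alpha+\beta)/l$.

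Apply this in one coordinate at a time, integrating over the others. The integral of $\min(p^{\otimes n},sq^{\otimes n})$ increases by at most $2n(1+s)/l$, and trivially by at most $\min(1,s)$. Integration against $\nu_f$ gives the bound. The limit follows by dominated convergence, since $\int\min(1,s)\,d\nu_f=\sup D_f<\infty$.
\end{proof}

For $f\in\F$ and rational $D$, both the error bound and $A^{(n)}_l(f,D)$ are computable. Thus the sharp constant $A^{(n)}(f,1/2)$ can be found to any prescribed accuracy, although for $n\ge2$ no algorithm decides whether it equals $1-2^{-n}$.

\end{document}
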